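\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\nerve}{\mathcal N}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dep}{depth}

\begin{document}
\title{Splitting convex unions and inclusion--exclusion in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every valuation on the convex bodies of the plane satisfies the inclusion--exclusion principle, and hence extends to finite unions of convex bodies. No continuity, measurability, or invariance is assumed, and the values may lie in any abelian group. This settles the planar case of the question of whether continuity is needed in Groemer's extension theorem. The geometric result behind it is that a planar convex body covered by $m$ convex bodies can be taken apart, in $O(m^3\log m)$ rounds of splitting into two convex bodies, into pieces that each lie in one member of the cover. The proof is an induction on the nerve that starts from the splitting of convex unions due to Jeffs and Novik. We also show that, in every dimension, a convex union has a finite splitting of this kind exactly when all valuations satisfy inclusion--exclusion on it. We construct such splittings for unions that are polytopes, or three-dimensional cones or cylinders.
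\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper uses the combinatorics of convex unions to study a basic question about valuations. Let $\K^n$ be the family of compact convex subsets of $\R^n$. A map $\varphi$ from $\K^n$ to an abelian group is a \emph{valuation} if $\varphi(\emptyset)=0$ and
\[
\varphi(A\cup C)=\varphi(A)+\varphi(C)-\varphi(A\cap C)
\]
whenever $A$, $C$, and $A\cup C$ all belong to $\K^n$. For background on the subject, see \cite{KlainRota, LudwigMussnig} and \cite[Chapter 6]{Schneider}.

We say that $\varphi$ satisfies the \emph{inclusion--exclusion principle} if
\begin{equation}\label{eq:IE}
\varphi(K_1\cup\dots\cup K_m)=\sum_{\emptyset\neq\sigma\subseteq\{1,\dots,m\}}(-1)^{|\sigma|-1}\,\varphi\Big(\bigcap_{i\in\sigma}K_i\Big)
\end{equation}
for all $K_1,\dots,K_m\in\K^n$ whose union is convex. This is exactly the condition under which $\varphi$ extends additively to finite unions of convex bodies. It does not follow from the definition by induction on $m$, because a convex union of three sets need not contain two sets whose union is convex.

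Volland \cite{Volland} and Perles and Sallee \cite{PerlesSallee} proved \eqref{eq:IE} for all valuations when every $K_i$ is a polytope. McMullen \cite{McMullen} proved the analogous statement for valuations on lattice polytopes. For general convex bodies, Groemer \cite{Groemer} proved \eqref{eq:IE} under a continuity assumption on $\varphi$; see also \cite[Section 6.2]{Schneider}. Whether continuity can be dropped is recorded as an open question by Ib\'a\~nez Marcos, Tradacete, and Villanueva \cite{IMTV}. A passing remark in \cite[Section 3]{Knoerr} says that the principle does not hold for general valuations, without naming a dimension. We know of no published proof or counterexample for any $n\geq 2$. Here we show that in the plane no assumption on $\varphi$ is needed.

Our starting point is the work of Jeffs and Novik \cite{JeffsNovik} on nerves of convex sets with convex union, which builds on Wegner's sweeping argument \cite{Wegner}. In \cite[Theorem 5.1]{JeffsNovik} they separate two disjoint intersections of the sets by a hyperplane, and obtain two convex unions with smaller nerves. We iterate this operation, count the rounds needed until each piece lies in a single $K_i$, and call this number the \emph{depth}. The Jeffs--Novik cut is unavailable once all the sets share a point. We get past this case by splitting along many caps at once, using the common intersection to keep the caps from interacting. We prove the following.

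\begin{itemize}
\item A planar convex body covered by $m$ convex bodies has depth $O(m^3\log m)$, whatever their shapes; see Theorem~\ref{thm:depth}.
\item Every valuation on $\K^2$ satisfies the inclusion--exclusion principle and extends to finite unions of convex bodies; see Corollaries~\ref{cor:IE} and \ref{cor:extension}.
\item In every dimension, \eqref{eq:IE} holds for all valuations if the union is a polytope, even when the $K_i$ are not; see Corollary~\ref{cor:polytope}. The same is true if the union is a three-dimensional cone or cylinder; see Corollary~\ref{cor:cone}.
\item In every dimension, a convex union has finite depth if and only if \eqref{eq:IE} holds on it for all valuations; see Theorem~\ref{thm:converse}.
\end{itemize}
We do not settle the general question for $n\geq 3$.

Section~\ref{sec:prelim} fixes notation and introduces depth. Section~\ref{sec:plane} states the planar bound and derives its consequences for valuations, and Section~\ref{sec:proof} proves the bound. Sections~\ref{sec:polytopes} and \ref{sec:cones} treat polytopal unions and three-dimensional cones and cylinders. Section~\ref{sec:converse} shows that finite depth is necessary, and Section~\ref{sec:conclusion} lists some questions.

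\section{Preliminaries}\label{sec:prelim}

\subsection{Convex bodies and valuations}
A \emph{body} is a member of $\K^n$. It may be empty or lower-dimensional. For bodies $A$ and $C$ we write $A\vee C:=\conv(A\cup C)$. If both are nonempty, then each point of $A\vee C$ lies on a segment from $A$ to $C$. We use Blaschke's selection theorem: a bounded sequence of nonempty bodies has a subsequence that converges to a body in the Hausdorff metric. The only result on valuations that we need is the following; see \cite{Groemer} and \cite[Theorem 6.2.1]{Schneider}.

\begin{theorem}\label{thm:groemer}
Let $\varphi$ be a valuation on $\K^n$ that satisfies the inclusion--exclusion principle. Then every relation $\sum_j a_j\mathbf 1_{A_j}=0$ with integer coefficients among indicator functions of bodies implies $\sum_j a_j\varphi(A_j)=0$. Moreover, $\varphi$ has a unique extension to the finite unions of bodies that satisfies the valuation identity for all pairs of such unions.
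\end{theorem}

\subsection{Covers and nerves}
Throughout, $\U=(K_1,\dots,K_m)$ is a family of $m\geq1$ bodies in $\R^n$, and $[m]=\{1,\dots,m\}$. For $\sigma\subseteq[m]$ put $K_\sigma:=\bigcap_{i\in\sigma}K_i$, with $K_\emptyset:=\R^n$. A body $N$ is \emph{covered} if $N\subseteq K_1\cup\dots\cup K_m$. Its \emph{nerve} is the simplicial complex
\[
\nerve(N):=\{\sigma\subseteq[m]\mid N\cap K_\sigma\neq\emptyset\}.
\]
Let $\nu(N)$ be the number of faces $\sigma$ of $\nerve(N)$ with $1\leq|\sigma|\leq n+1$. By Helly's theorem, these faces determine the nerve of a covered body. Hence, if $N$ is covered,
\begin{equation}\label{eq:helly}
N'\subseteq N \ \text{ and }\ \nerve(N')\neq\nerve(N)\quad\Longrightarrow\quad \nu(N')<\nu(N).
\end{equation}

\subsection{Splittings and depth}
The following notion is the main object of the paper.

\begin{definition}
A \emph{splitting of height $t$} of a body $N$ is a family of bodies $(N_w)$, indexed by the binary words $w$ of length at most $t$, such that the empty word indexes $N$ and
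\[
N_w=N_{w0}\cup N_{w1}\qquad\text{for every word $w$ of length less than $t$.}
\]
The bodies indexed by words of length $t$ are the \emph{leaves}. The \emph{depth} of $N$ with respect to $\U$ is the least height of a splitting of $N$ in which each leaf lies in some $K_i$. If there is no such splitting, then $\dep N=\infty$.
\end{definition}

The two parts of a body may overlap, and they need not come from a hyperplane cut. A splitting can always be made higher by repeating its leaves. Discarding members of $\U$ cannot decrease the depth.

\begin{lemma}\label{lem:basic}
Let $N$, $N'$, $N''$, and $A$ be bodies.
\begin{itemize}
\item[(i)] If $(N_w)$ is a splitting of $N$, then $(N_w\cap A)$ is a splitting of $N\cap A$, and $(N_w\vee A)$ is a splitting of $N\vee A$.
\item[(ii)] If $N$ has a splitting of height $t$ whose leaves have depth at most $s$, then $\dep N\leq t+s$.
\item[(iii)] If $N\subseteq N'$, then $\dep N\leq\dep N'$. If $N\subseteq N'\cup N''$, then $\dep N\leq 1+\max\{\dep N',\dep N''\}$.
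\item[(iv)] If $A$ lies in every $K_i$, then $\dep(N\vee A)\leq\dep N$.
\item[(v)] A Hausdorff limit of nonempty bodies of depth at most $t$ has depth at most $t$.
\end{itemize}
\end{lemma}
\begin{proof}
The first half of (i) is immediate. For the second half, a point of $N_w\vee A$ lies in $A$, in $N_w$, or on a segment from $A$ to $N_w$. In each case it lies in $N_{w0}\vee A$ or in $N_{w1}\vee A$. To get (ii), split each leaf further. Parts (iii) and (iv) follow from (i) and (ii).

For (v), choose for each body in the sequence a splitting of height $t$ whose leaves lie in members of $\U$. Pass to a subsequence along which, for each word $w$, the bodies indexed by $w$ are all empty or converge, and along which each leaf stays in one fixed $K_i$. Hausdorff limits commute with finite unions, and the $K_i$ are closed. So the limits form the required splitting.
\end{proof}

\section{Inclusion--exclusion in the plane}\label{sec:plane}

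Our main tool is the following bound. It is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:depth}
If a body $N\subseteq\R^2$ is covered by $m$ bodies, then
\[
\dep N\leq m^3\big(\lceil\log_2m\rceil+3\big).
\]
\end{theorem}

The link to valuations is a short computation, which works in every dimension.

\begin{proposition}\label{prop:defect}
If a body $N\subseteq\R^n$ has finite depth, then every valuation $\varphi$ on $\K^n$ satisfies
\[
\varphi(N)=\sum_{\emptyset\neq\sigma\subseteq[m]}(-1)^{|\sigma|-1}\varphi(N\cap K_\sigma).
\]
\end{proposition}
\begin{proof}
For a body $Q$, put $\delta(Q):=\sum_{\sigma\subseteq[m]}(-1)^{|\sigma|}\varphi(Q\cap K_\sigma)$. Each map $Q\mapsto\varphi(Q\cap K_\sigma)$ is a valuation, and hence so is $\delta$. We show that $\delta(N)=0$ by induction on the depth of $N$.

If $N\subseteq K_i$, then the terms for $\sigma$ and $\sigma\cup\{i\}$ cancel for every $\sigma\not\ni i$. If $N$ has positive depth, write $N=N'\cup N''$ with $N'$ and $N''$ of smaller depth. By Lemma~\ref{lem:basic}(iii), $N'\cap N''$ has smaller depth too. Thus $\delta(N)=\delta(N')+\delta(N'')-\delta(N'\cap N'')=0$.
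\end{proof}

\begin{corollary}\label{cor:IE}
Every valuation on $\K^2$, with values in any abelian group, satisfies the inclusion--exclusion principle.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:depth} and Proposition~\ref{prop:defect} to $N=K_1\cup\dots\cup K_m$.
\end{proof}

Together with Theorem~\ref{thm:groemer}, this gives the planar extension theorem in full generality.

\begin{corollary}\label{cor:extension}
Every valuation on $\K^2$ extends uniquely to a valuation on the finite unions of planar convex bodies. It also respects every integer linear relation among indicator functions of planar convex bodies.
\end{corollary}

\begin{remark}
Cuts by lines are not enough for Theorem~\ref{thm:depth}. Take disjoint closed arcs $A_1,A_2,\dots$ on the boundary of a disk that converge monotonically to a point. Let $K_1$ be the disk with the caps over the odd arcs cut off, and let $K_2$ be the disk with the caps over the even arcs cut off. Then $K_1\cup K_2$ is the disk. Any finite set of lines leaves a cell that contains all but finitely many of the arcs, and this cell lies in neither $K_1$ nor $K_2$.
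\end{remark}

\section{Proof of Theorem \ref{thm:depth}}\label{sec:proof}

We argue by induction on $\nu$, using two lemmas that hold in every dimension. The first is the cut from the proof of \cite[Theorem 5.1]{JeffsNovik}, adapted to closed sets.

\begin{lemma}\label{lem:cut}
Let $N$ be a nonempty covered body whose nerve is not a simplex. Then a hyperplane cuts $N$ into two bodies $N'$ and $N''$ with $\nu(N')<\nu(N)$ and $\nu(N'')<\nu(N)$.
\end{lemma}
\begin{proof}
There are nonempty faces $\sigma,\tau\in\nerve(N)$ with $\sigma\cup\tau\notin\nerve(N)$. The bodies $N\cap K_\sigma$ and $N\cap K_\tau$ are disjoint, so a hyperplane separates them strictly. Let $N'$ and $N''$ be the intersections of $N$ with its two closed sides. One of their nerves misses $\sigma$ and the other misses $\tau$. Now apply \eqref{eq:helly}.
\end{proof}

When the nerve is a simplex, we exploit the common intersection. Say that bodies $C_1,\dots,C_p$ are \emph{mutually hidden} by a body $B$ if every segment from $C_a$ to $C_b$, for $a\neq b$, meets $B$. The next lemma says that such bodies can all be split at the same time. Its bound does not depend on $p$.

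\begin{lemma}\label{lem:hidden}
Let $B$ be a nonempty body that lies in every $K_i$. Let $C_1,\dots,C_p$ be bodies of depth at most $t$ that are mutually hidden by $B$. Then
\[
\dep\,(B\vee C_1\vee\dots\vee C_p)\leq t+\lceil\log_2m\rceil .
\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:union}
B\vee C_1\vee\dots\vee C_p=B\cup\bigcup_{a=1}^p\,(B\vee C_a).
\end{equation}
Write a point $z$ of the left side as a convex combination $\lambda_0y+\sum_a\lambda_ax_a$, with $y\in B$ and $x_a\in C_a$, using as few positive coefficients $\lambda_a$, $a\geq1$, as possible. Suppose that $\lambda_a,\lambda_b>0$ for distinct $a,b\geq 1$. There is $\theta\in[0,1]$ such that $y':=\theta x_a+(1-\theta)x_b$ lies in $B$. Let $\mu$ be the largest number with $\mu\theta\leq\lambda_a$ and $\mu(1-\theta)\leq\lambda_b$. Lower $\lambda_a$ by $\mu\theta$, lower $\lambda_b$ by $\mu(1-\theta)$, and add the term $\mu y'$. This term merges with $\lambda_0y$ because $B$ is convex. We obtain a representation of $z$ with fewer positive coefficients, which is a contradiction. This proves \eqref{eq:union}.

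Now we use induction on $t$. If $t=0$, choose indices $i(a)$ with $C_a\subseteq K_{i(a)}$. For $I\subseteq[m]$, let $N_I$ be the convex hull of $B$ and of all $C_a$ with $i(a)\in I$. Equation \eqref{eq:union}, applied to subfamilies, gives $N_{I\cup J}=N_I\cup N_J$. Also $N_{\{i\}}\subseteq K_i$. Halving $[m]$ repeatedly therefore gives a suitable splitting of height $\lceil\log_2m\rceil$.

If $t>0$, write $C_a=C_a'\cup C_a''$ with both parts of depth at most $t-1$. The bodies $C_a'$ are mutually hidden by $B$, and so are the bodies $C''_a$. We have $B\vee C_a=(B\vee C_a')\cup(B\vee C_a'')$ by Lemma~\ref{lem:basic}(i). Hence \eqref{eq:union} gives
\[
B\vee C_1\vee\dots\vee C_p=(B\vee C'_1\vee\dots\vee C'_p)\cup(B\vee C''_1\vee\dots\vee C''_p),
\]
and the inductive hypothesis applies to both parts.
\end{proof}

In the plane, two mutually hidden families suffice to cover a polygon, and the nerve drops inside each of their members. We find these families by a greedy walk along the boundary. A similar walk is used to fit a polygon with few sides between two nested polygons \cite{Nested}.

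\begin{lemma}\label{lem:polygon}
Let $\ell=\lceil\log_2m\rceil$. If a polytope $N\subseteq\R^2$ is covered by at most $m$ bodies and $\nu(N)\leq k$, then $\dep N\leq(\ell+3)k$.
\end{lemma}
\begin{proof}
We use induction on $k$, for all covering families at once. If $N$ is empty, which is forced when $k=0$, then its depth is $0$. So let $N\neq\emptyset$ and $k\geq1$, and put $t:=(\ell+3)(k-1)$. If $\nerve(N)$ is not a simplex, then Lemma~\ref{lem:cut} gives $\dep N\leq t+1$.

Assume that $\nerve(N)$ is a simplex, and discard the members of $\U$ that miss $N$. Then some point $o\in N$ lies in every $K_i$. If $\dim N\leq1$, then $N$ is the union of the segments from $o$ to its endpoints. Each of these lies in some $K_i$, so $\dep N\leq1$. If $\dim N=2$, then after at most one cut along a line through $o$ we are left with two-dimensional polygons that have $o$ on their boundary. It suffices to show that such a polygon $P\subseteq N$ satisfies
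\begin{equation}\label{eq:goal}
\dep P\leq t+\ell+2 .
\end{equation}

Put $B:=P\cap K_1\cap K_2\cap\cdots$, the part of $P$ that lies in all members of the cover. Each edge of $P$ is covered by finitely many closed segments, one from each $K_i$. Hence there are distinct points $o,x_1,\dots,x_q$, in this cyclic order on $\partial P$ and including all vertices of $P$, such that each segment $[x_j,x_{j+1}]$ lies in some $K_i$. The possibly degenerate triangle $T_j:=\conv\{o,x_j,x_{j+1}\}$ then has depth $0$. Triangulating from $o$, we have
\begin{equation}\label{eq:fan}
\conv\{o,x_j,\dots,x_l\}=T_j\cup\dots\cup T_{l-1}\qquad\text{for } j<l .
\end{equation}

Define indices $1=j_0<j_1<\dots<j_p=q$ as follows. If $j_{a-1}<q$, let $j_a$ be the least $j>j_{a-1}$ such that $\conv\{x_{j_{a-1}},\dots,x_j\}$ meets $B$. If there is no such $j$, let $j_a=q$. Let $A_a$ be the arc of $\partial P$ from $x_{j_{a-1}}$ to $x_{j_a}$ that avoids $o$, and let
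\[
S_a:=\conv(\{o\}\cup A_a).
\]
By \eqref{eq:fan}, the sectors $S_1,\dots,S_p$ cover $P$. By construction, $\conv A_a$ meets $B$ for every $a<p$.

We claim that $\dep S_a\leq t+1$. Let $D_a:=\conv\{x_{j_{a-1}},\dots,x_{j_a-1}\}$. If $j_a-1=j_{a-1}$, then $D_a$ is a point and has depth $0$. Otherwise $D_a$ misses $B$, by the choice of $j_a$. Its nerve is then not the full simplex, so $\nu(D_a)\leq k-1$ by \eqref{eq:helly}, and $\dep D_a\leq t$ by induction. In both cases Lemma~\ref{lem:basic}(iv) gives $\dep(D_a\vee\{o\})\leq t$. The claim follows, since $S_a=(D_a\vee\{o\})\cup T_{j_a-1}$ by \eqref{eq:fan}.

Next, let $b\geq a+2$. We show that every segment $[x,y]$ with $x\in A_a$ and $y\in A_b$ meets $B$. Since $a+1<p$, there is a point $z\in B\cap\conv A_{a+1}$. The distinct points $x$ and $y$ divide $\partial P$ into two closed arcs. One of these contains $o$, and the other contains $A_{a+1}$. If $[x,y]\subseteq\partial P$, then $[x,y]$ is one of the two arcs, so it contains $o$ or $z$. Otherwise the line through $x$ and $y$ meets $P$ exactly in $[x,y]$, and the two arcs lie on opposite closed sides of this line. Then the segment $[o,z]\subseteq B$ meets $[x,y]$.

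The same holds for segments from $S_a$ to $S_b$. Indeed, a segment that misses $B$ lies in an open halfplane that misses $B$. This halfplane does not contain $o$. So if it meets $S_a$ and $S_b$, then it meets $A_a$ and $A_b$, contrary to the previous paragraph.

Thus the sectors with odd index are mutually hidden by $B$, and so are the sectors with even index. Let $P'$ be the convex hull of $B$ and the odd sectors, and let $P''$ be the convex hull of $B$ and the even sectors. By Lemma~\ref{lem:hidden}, both have depth at most $t+1+\ell$. Since $P=P'\cup P''$, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
We may assume that $N\neq\emptyset$. Then $N$ is a Hausdorff limit of nonempty polytopes $P\subseteq N$, and each of them is covered by the same family. In the plane,
\[
\nu(P)\leq m+\binom m2+\binom m3\leq m^3 .
\]
So Lemma~\ref{lem:polygon} bounds the depths of all these polytopes by $m^3(\lceil\log_2m\rceil+3)$. By Lemma~\ref{lem:basic}(v), the bound passes to $N$.
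\end{proof}

\section{Polytopal unions}\label{sec:polytopes}

For a polytope, the case of a common point can be handled in any dimension by passing to the facets.

\begin{theorem}\label{thm:polytope}
Every covered polytope $N\subseteq\R^n$ has finite depth.
\end{theorem}
\begin{proof}
We use induction on $\dim N$ and then on $\nu(N)$. The case $\dim N\leq0$ is trivial. If $\nerve(N)$ is not a simplex, apply Lemma~\ref{lem:cut}. Otherwise discard the members of $\U$ that miss $N$, and choose a point $o\in N$ that lies in all the others.

The polytope $N$ is the union of the polytopes $G\vee\{o\}$, where $G$ ranges over the facets of $N$. Each of these has finite depth, by induction and Lemma~\ref{lem:basic}(iv). Choose hyperplanes $H_1,\dots,H_r$ such that each $G\vee\{o\}$ is an intersection of closed halfspaces bounded by some of them. Cutting $N$ by these hyperplanes in turn gives a splitting of height $r$.

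Let $Q$ be a nonempty leaf, and let $x$ be a relative interior point of $Q$. Since $Q$ lies on one closed side of each $H_j$, every closed halfspace that is bounded by some $H_j$ and contains $x$ also contains $Q$. Hence $Q\subseteq G\vee\{o\}$ for any facet $G$ with $x\in G\vee\{o\}$. All leaves therefore have finite depth, and so does $N$.
\end{proof}

By Proposition~\ref{prop:defect}, we obtain a version of the theorem of Volland and Perles--Sallee in which only the union has to be a polytope.

\begin{corollary}\label{cor:polytope}
If the union of bodies $K_1,\dots,K_m\subseteq\R^n$ is a polytope, then \eqref{eq:IE} holds for every valuation on $\K^n$.
\end{corollary}

\section{Cones and cylinders}\label{sec:cones}

Call a body \emph{splittable} if it has finite depth with respect to every finite family of bodies that covers it. Polytopes and bodies of dimension at most two are splittable. In this section we obtain further examples by applying Theorem~\ref{thm:depth} to a central projection.

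\begin{lemma}\label{lem:cone}
Let $Q\subseteq\R^3$ be a body of depth $0$, and let $v\in\R^3$. If $N=Q\vee\{v\}$ is covered, then it has finite depth.
\end{lemma}
\begin{proof}
We may assume that $Q\neq\emptyset$ and $v\notin Q$. Fix $i_0$ with $Q\subseteq K_{i_0}$. Choose a plane $H$ that strictly separates $v$ from $Q$. Let $\pi\colon N\setminus\{v\}\to H$ be the central projection from $v$, and let $X:=\pi(Q)$. For $x\in X$, let $\rho(x)$ be the closed ray from $v$ through $x$.

A \emph{chain} is a sequence $s=(i_0,\dots,i_k)$ of distinct indices, starting at our fixed $i_0$, such that $v\in K_{i_k}$. Given a chain, put $C_0:=Q$ and $C_j:=N\cap K_{i_{j-1}}\cap K_{i_j}$ for $1\leq j\leq k$. Define
\[
X_s:=\{x\in X\mid \rho(x)\text{ meets each of } C_1,\dots,C_k\}.
\]
This is the intersection of $X$ with the bodies $\pi(C_j)$ for which $v\notin C_j$, so it is a body. For each $x\in X$, the segment $\rho(x)\cap N$ is connected, contains $v$ and a point of $Q$, and is covered by the closed sets $K_i$. Hence $x\in X_s$ for some chain $s$.

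By Theorem~\ref{thm:depth}, $X$ has a splitting $(X_w)$ in which each leaf lies in some $X_s$. Let $\Gamma_w$ be the union of the rays $\rho(x)$ with $x\in X_w$. Then $(N\cap\Gamma_w)$ is a splitting of $N$, and it remains to bound the depth of its leaves.

Fix a nonempty leaf $X_w\subseteq X_s$, where $s=(i_0,\dots,i_k)$, and put $M_j:=(C_j\cap\Gamma_w)\vee\{v\}$. Then $M_0=N\cap\Gamma_w$ and $M_k\subseteq K_{i_k}$. We claim that
\[
M_j\subseteq K_{i_j}\cup M_{j+1}\qquad\text{for } 0\leq j<k .
\]
A point $y\neq v$ of $M_j$ lies on a segment $[v,c]$ with $c\in C_j\cap\Gamma_w$. The ray from $v$ through $c$ contains a point $c'\in C_{j+1}$. If $y\in[v,c']$, then $y\in M_{j+1}$. Otherwise $y$ lies between $c'$ and $c$, both of which are in $K_{i_j}$. This proves the claim. By Lemma~\ref{lem:basic}(iii), $\dep M_0\leq k$.
\end{proof}

\begin{theorem}\label{thm:cone}
Let $N\subseteq\R^3$ be splittable. Then $N\vee\{v\}$ is splittable for every point $v$, and $N\cap H^+$ is splittable for every closed halfspace $H^+$.
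\end{theorem}
\begin{proof}
Suppose that $\U$ covers $N\vee\{v\}$. Then it covers $N$, so $N$ has a splitting $(N_w)$ with leaves of depth $0$. The leaves of the splitting $(N_w\vee\{v\})$ have finite depth by Lemma~\ref{lem:cone}.

Now suppose that $\U$ covers $N\cap H^+$, and let $H^-$ be the opposite closed halfspace. Adding $N\cap H^-$ to $\U$ gives a cover of $N$. Take a splitting of $N$ whose leaves lie in members of this larger cover, and intersect it with $H^+$. Each new leaf lies in some $K_i$ or in the plane $H^+\cap H^-$. Leaves of the second kind are covered by $\U$, so they have finite depth by Theorem~\ref{thm:depth}.
\end{proof}

\begin{corollary}\label{cor:cone}
Suppose that the union of bodies $K_1,\dots,K_m\subseteq\R^3$ is a cylinder over a planar body, or the convex hull of a planar body and finitely many points. Then \eqref{eq:IE} holds for every valuation on $\K^3$.
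\end{corollary}
\begin{proof}
By Proposition~\ref{prop:defect}, it suffices to show that these unions are splittable. For the convex hull this follows from Theorems~\ref{thm:depth} and \ref{thm:cone}. A three-dimensional cylinder is $C\times[0,1]$ in suitable affine coordinates. The projective map $(x,z)\mapsto(x,z)/(1+z)$ sends it to the intersection of a cone over $C$ with a halfspace, which is splittable. This map and its inverse take convex subsets of these two bodies to convex sets, so the cylinder is splittable too.
\end{proof}

\section{Finite depth is necessary}\label{sec:converse}

We now show that nothing is lost by passing from valuations to splittings. The proof adapts the standard construction of prime filters in a distributive lattice.

\begin{theorem}\label{thm:converse}
Let $K_1,\dots,K_m\subseteq\R^n$ be bodies whose union $N$ is convex. Then \eqref{eq:IE} holds for every valuation on $\K^n$ if and only if $N$ has finite depth. If $N$ has infinite depth, then \eqref{eq:IE} fails for an integer-valued valuation that takes only the values $0$ and $1$.
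\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop:defect}. Suppose that $\dep N=\infty$. By Zorn's lemma, there is a maximal family $\F$ of bodies of infinite depth that contains $N$ and is closed under finite intersections. By maximality, a body $Q$ is outside $\F$ if and only if $Q\cap R$ has finite depth for some $R\in\F$. In particular, every body that contains a member of $\F$ belongs to $\F$.

Let $A$ and $C$ be bodies with convex union. Then $A\cap C\in\F$ if and only if both $A$ and $C$ belong to $\F$. We claim that $A\cup C\in\F$ if and only if at least one of them does. If neither does, there are $R,R'\in\F$ such that $A\cap R$ and $C\cap R'$ have finite depth. Then $(A\cup C)\cap R\cap R'$ has finite depth by Lemma~\ref{lem:basic}(iii), so $A\cup C\notin\F$. The other implication is clear.

It follows that the indicator function $\varphi$ of $\F$ is a valuation. We have $\varphi(N)=1$. On the other hand, $K_\sigma$ has depth $0$ for every nonempty $\sigma$, so the right side of \eqref{eq:IE} is $0$.
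\end{proof}

The next observation reduces the problem in any dimension to convex hulls of two sets.

\begin{proposition}\label{prop:two}
Fix $\U$. Suppose that every covered body of the form $P\vee Q$, with $P$ and $Q$ of depth $0$, has finite depth. Then every covered body has finite depth.
\end{proposition}
\begin{proof}
Let $N$ be covered, and put $P_j:=N\cap K_j$. We show by induction on $j$ that $P_1\vee\dots\vee P_j$ has finite depth. This suffices, since $N=P_1\vee\dots\vee P_m$. The case $j=1$ is clear. For $j>1$, take a splitting of $P_1\vee\dots\vee P_{j-1}$ with leaves of depth $0$, and replace each of its members by its convex hull with $P_j$. The new leaves lie in $N$, so they are covered, and they have finite depth by assumption.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

The proof of Theorem~\ref{thm:depth} relies on the cyclic order of the boundary of a polygon, which lets us sort the sectors into two mutually hidden families. This step has no direct analogue in high dimensions. For example, let $N$ be a $4$-polytope in which every two vertices span an edge, and let $B$ lie in the interior of $N$. Then $B$ hides no vertex of $N$ from any other. We do not expect the planar theorem to hold in all dimensions. In $\R^3$, however, graphs of polytopes are planar, and this example has no counterpart with many vertices.

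\begin{question}\label{q:three}
Does every valuation on $\K^3$ satisfy the inclusion--exclusion principle?
\end{question}

By Theorem~\ref{thm:converse}, this asks whether every body in $\R^3$ is splittable. By Proposition~\ref{prop:two}, it is enough to consider convex hulls of two bodies that each lie in a member of the cover. Lemma~\ref{lem:cone} handles the case in which one of the two is a point. The following case is a natural next step.

\begin{question}
Is the convex hull of two planar bodies in $\R^3$ always splittable?
\end{question}

Finally, a segment divided into $m$ subsegments has depth at least $\log_2m$, since each subsegment needs its own leaf. This is far from the bound in Theorem~\ref{thm:depth}.

\begin{question}
What is the largest depth of a planar body that is covered by $m$ bodies?
\end{question}

\end{document}
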